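\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\operatorname{E}}

\begin{document}
\title{A short proof of Wilson's bound on the width\\
of the random $k$-SAT transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
As random clauses are added to a $k$-SAT formula on $n$ variables, the
probability of satisfiability falls from near $1$ to near $0$. Wilson showed
that the fall takes at least order $\sqrt n$ clauses. He deduced this from a
general theorem: no property, monotone or not, can have a very sharp
transition if a fixed fraction of the sampled items are ``bystanders''. We
give a short proof of that theorem, with the same constant, for sampling with
or without replacement. The proof is one identity, obtained by predicting a
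single item in two ways. With Cauchy--Schwarz the identity gives a bound valid
for every sample size, and with the central limit theorem it gives Wilson's
constant $\sqrt{2\pi}$. We also recover the applications to $k$-SAT,
$q$-colorability and the $q$-core. For $3$-SAT the constant improves from
$0.0015$ to $0.03$.
\end{abstract}

\section{Introduction}

Fix $k\ge2$. On $n$ Boolean variables there are $M=2^k\binom nk$ clauses made
of $k$ literals with distinct variables. Draw $m$ of them at random, with or
without replacement, and ask whether one assignment satisfies them all.
Friedgut \cite{friedgut} proved that the answer changes from ``almost surely''
to ``almost surely not'' while $m$ increases by $o(n)$. The ratio $m/n$ at
which this happens converges. That was shown for $k=2$ by Chv\'atal and Reed
\cite{chvatal-reed} and Goerdt \cite{goerdt}, for large $k$ by Ding, Sly and
Sun \cite{ding-sly-sun}, and recently for all $k$ by Carenini \cite{carenini},
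with another proof in \cite{openai-threshold}.

The \emph{width} of the transition is the number of clauses needed to bring
the probability of satisfiability from one fixed level down to another. It is
customarily written $n^{1-1/\nu}$. For $2$-SAT, $\nu=3$ \cite{bbckw}. For
$k\ge3$, simulations pointed to values $\nu<2$ \cite{kirkpatrick-selman}, until
Wilson \cite{wilson} proved that the width is at least of order $\sqrt n$, so
that $\nu\ge2$. The recent preprints \cite{openai-variance,openai-three} give
a matching upper bound for $k\ge3$, with replacement. They quote the lower
bound from Wilson, whose proof is the only earlier one that we know.

Wilson's idea is to view the formula as part of a larger one, in which many
clauses are bystanders that cannot affect satisfiability. He then rearranges
the sample so that the property is decided by the number of other clauses
drawn. The effect of one more clause becomes an alternating sum over the
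places where the property switches. He bounds this sum by proving that its
terms are unimodal, locating the mode, and estimating the largest term with
Stirling's formula.

In this note we keep the bystanders and the larger sample, and replace all the
remaining steps by the identity \eqref{eq:identity} below. It expresses the
effect of one more item through the covariance between the property and the
number of bystanders drawn. That number has standard deviation
$O(\sqrt m)$, and nothing more is needed to get $\nu\ge2$. No individual
probability has to be estimated, and non-monotone properties need no extra
argument. We also shorten the count of bystanders, and the applications no
longer use a sharp threshold theorem or numerical bounds on the $3$-SAT
threshold.

\medskip
\textit{Remark:\/}
Suppose instead that each clause is present independently with probability
$p$. If $N$ is the number of clauses and $F$ is the indicator of any property,
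then
\[
 \Bigl|\frac{d}{dp}\E F\Bigr|=\frac{|\E[F\,(N-pM)]|}{p(1-p)}
 \le\sqrt{\frac{M}{p(1-p)}} .
\]
So when $pM$ has order $n$, it must move by order $\sqrt n$ to change $\E F$
by a constant. This is the argument of Chayes, Chayes, Fisher and Spencer
\cite{ccfs}, and it says nothing when $N$ is fixed. Our identity is an
analogue for samples of fixed size, with the number of bystanders in the role
of $N$. Conditioning on each end of one random step, as we do, is a device
familiar from Stein's method \cite{stein}.

\section{Proofs of theorems}

We use the framework of \cite{wilson}. There are $M$ possible \emph{items},
such as clauses or edges. A \emph{sample} consists of items drawn uniformly at
random, with or without replacement; copies of an item are separate members
of the sample. A \emph{property} declares each collection of items to be
\emph{proper} or not. A \emph{bystander rule} assigns to each sample $A$ a
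subcollection $G$, its \emph{bystanders}, such that for all $B\subseteq A$,
\[
 B\text{ is proper}\iff B\setminus G\text{ is proper}.
\]
Thus adding a bystander to a part of $A$ never changes whether that part is
proper.

\begin{theorem}\label{thm:main}
Let $0<\beta,\gamma<1$. Suppose that, with probability at least
$1-\varepsilon$, a sample of $m$ items has at least $\gamma m$ bystanders. For
$i=1,2$ let $\beta m\le m_i\le(1-\beta)m$, and let $p_i$ be the probability
that a sample of $m_i$ items is proper. Then
\[
 |m_1-m_2|\ge\bigl(|p_1-p_2|-\varepsilon\bigr)\,\kappa\,
 \sqrt{\frac{m\gamma\beta(1-\beta)}{1-\gamma}}
\]
with $\kappa=\sqrt{2\pi}\,(1-o(1))$, where $o(1)$ depends only on
$m,\beta,\gamma$ and tends to $0$ as $m\to\infty$ with $\beta,\gamma$ fixed.
The inequality also holds, for every $m$, with $\kappa=2\sqrt{1-1/m}$.
\end{theorem}

The first assertion is Theorem~1 of \cite{wilson}. The two values of $\kappa$
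come from the variance and the normal limit of the hypergeometric
distribution. We record these classical facts here, and include their proofs
in \S\,\ref{sec:lemmas}. Write $x^+=\max(x,0)$.

\begin{lemma}\label{lem:balls}
Arrange $m\ge2$ balls, $\gamma m$ of them green, in uniformly random order.
Let $W_b$ be the number of green balls among the first $b$, minus its mean
$\gamma b$, and let $\sigma_b^2=\gamma(1-\gamma)\,b(m-b)/m$. Then
$\E W_b^+\le\sigma_b/(2\sqrt{1-1/m})$, and
$\E W_b^+/\sigma_b\to1/\sqrt{2\pi}$ whenever $\sigma_b\to\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume $m_1<m_2$. We must show that
$|p_1-p_2|\le\varepsilon+(m_2-m_1)\delta$, where
\[
 \delta=\frac1\kappa\sqrt{\frac{1-\gamma}{m\gamma\beta(1-\beta)}} .
\]
We may round $\gamma m$ up to an integer, since this preserves the hypothesis
and does not increase $\delta$.

Fix a sample $A$ of $m$ items with at least $\gamma m$ bystanders, color
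exactly $\gamma m$ bystanders green, and shuffle $A$. Let $F_b$ be the
indicator that the first $b$ items form a proper collection, let $Y_b$ be the
indicator that the $b$th item is green, and define $W_b$ as in
Lemma~\ref{lem:balls}. Let $m_1<b\le m_2$.

We predict $Y_b$ in two ways. Given the set of the first $b$ items, the $b$th
item is uniform among them, so $Y_b-\gamma$ has conditional mean $W_b/b$.
Given the set of the first $b-1$ items, it is uniform among the other $m-b+1$,
so $Y_b-\gamma$ has conditional mean $-W_{b-1}/(m-b+1)$. The first set
determines $F_b$ and the second determines $F_{b-1}$. A green item changes
nothing, so $(F_b-F_{b-1})Y_b=0$. Hence
\begin{equation}\label{eq:identity}
 \gamma\,\E[F_{b-1}-F_b]
 =\E\bigl[(F_b-F_{b-1})(Y_b-\gamma)\bigr]
 =\frac{\E[F_bW_b]}{b}+\frac{\E[F_{b-1}W_{b-1}]}{m-b+1}.
\end{equation}

Since $0\le F_j\le1$ and $\E W_j=0$, we have $|\E[F_jW_j]|\le\E W_j^+$. For
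$m_1\le j\le m_2$ we have $\sigma_j^2\ge m\gamma(1-\gamma)\beta(1-\beta)$, so
Lemma~\ref{lem:balls} gives $\E W_j^+\le\sigma_j/\kappa$ for either choice of
$\kappa$. Therefore
\[
 |\E F_b-\E F_{b-1}|
 \le\frac1\kappa\sqrt{\frac{1-\gamma}{m\gamma}}
 \left(\sqrt{\frac{m-b}{b}}+\sqrt{\frac{b-1}{m-b+1}}\right)\le\delta,
\]
because the sum in parentheses is at most
$\sqrt{\frac{m-b}{b}}+\sqrt{\frac{b}{m-b}}=\frac{m}{\sqrt{b(m-b)}}
\le\frac1{\sqrt{\beta(1-\beta)}}$. Summing over $b$ gives
$|\E F_{m_2}-\E F_{m_1}|\le(m_2-m_1)\delta$.

Now average over $A$. The first $m_i$ items of a shuffled random sample are
themselves a random sample, so $\E F_{m_i}$ averages to $p_i$. The samples
with too few bystanders contribute at most $\varepsilon$ to the difference.
\end{proof}

For the applications we need a supply of bystanders. Call a clause
\emph{loose} if it has a literal whose negation occurs in no other clause of
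the sample. Setting this literal to true satisfies the clause and harms no
other, so loose clauses are bystanders for satisfiability. (This is one round
of the pure literal rule. Wilson mentions that rule as an option, but works
with variables that occur only once.) Call an edge or hyperedge \emph{loose}
if it has a vertex lying in no other edge of the sample. Adding a loose edge
to a graph affects neither its $q$-colorability nor its $q$-core when
$q\ge3$, so loose edges are bystanders for these properties.

Below, w.h.p.\ means with probability tending to $1$ as $n\to\infty$. For
samples of $m=O(n)$ items, \emph{whatever holds w.h.p.\ with replacement also
holds w.h.p.\ without replacement}. Indeed the second model is the first
conditioned on having no repeats, and that event has probability
$\prod_{i<m}(1-i/M)$, which is bounded away from $0$ because $M\ge\binom n2$.

\begin{lemma}\label{lem:loose}
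Fix $k\ge2$. Let the items be the $k$-clauses on $n$ variables, with $r=2$, or
the $k$-element sets of $n$ vertices, with $r=1$. If
$m/n\to\alpha\in(0,\infty)$, then the fraction of loose items in a sample of
size $m$ tends in probability to $\gamma_0=1-(1-e^{-k\alpha/r})^k$.
\end{lemma}

The case $r=1$ is the count in Lemma~3 of \cite{wilson}. A short proof is in
\S\,\ref{sec:lemmas}.

\begin{corollary}\label{cor:sat}
For each $k\ge2$ there is $c_k>0$ with the following property. Fix
$1>p_1>p_2>0$ and let $n$ be large. If $m_1$ random $k$-clauses on $n$
variables are satisfiable with probability at least $p_1$, and $m_2$ are
satisfiable with probability at most $p_2$, then
\[
 m_2-m_1\ge c_k\,(p_1-p_2)\sqrt n .
\]
One may take $c_3=0.03$. In particular $\nu\ge2$ for every $k$ for which $\nu$
exists.
\end{corollary}

\begin{proof}
We first locate the transition crudely. For fixed $c<1$, a formula of
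$\lceil cn\rceil$ random $2$-clauses is satisfiable w.h.p.\
\cite{chvatal-reed}. Keeping two random literals of each clause, we see that
$\lceil n/2\rceil$ random $k$-clauses are satisfiable w.h.p. Next choose an
integer $\alpha$ with $2(1-2^{-k})^{\alpha-1/2}<1$. The expected number of
assignments satisfying $b$ random clauses is at most $2^n(1-2^{-k})^b$, so
$\lfloor(\alpha-\frac12)n\rfloor$ clauses are unsatisfiable w.h.p. The
probability of satisfiability is nonincreasing in the number of clauses. So,
raising $m_1$ and lowering $m_2$ if necessary, we may assume that
$n/2\le m_1<m_2\le(\alpha-\frac12)n$.

Apply Theorem~\ref{thm:main} with $m=\alpha n$, $\beta=1/(2\alpha)$, and any
fixed $\gamma\in(0,\gamma_0)$. Lemma~\ref{lem:loose} allows
$\varepsilon=o(1)$, so
\[
 m_2-m_1\ge(1-o(1))(p_1-p_2)\sqrt{2\pi\alpha\beta(1-\beta)\gamma}\,\sqrt n .
\]
For $k=3$ take $\alpha=6$ and $\gamma=0.00037<1-(1-e^{-9})^3$. Then
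$\alpha\beta(1-\beta)=11/24$, and
$\sqrt{2\pi\alpha\beta(1-\beta)\gamma}>0.032$.
\end{proof}

The constant for $3$-SAT in \cite[Corollary~4]{wilson} is $0.0015$; the gain
comes from using pure literals. With $\kappa=2\sqrt{1-1/m}$ the same
computation gives $0.026$, so this application does not need the central
limit theorem at all.

\begin{corollary}\label{cor:graphs}
Fix $q\ge3$. The bound of Corollary~\ref{cor:sat} holds, with a positive
constant depending only on $q$, for random edges on $n$ vertices and for each
of the properties ``$q$-colorable'' and ``the $q$-core is empty''.
\end{corollary}

\begin{proof}
Both properties are monotone, so again we need only locate the transition. (A
repeated edge counts once in the graph.) With at most $\lceil n/4\rceil$
random edges, w.h.p.\ no component has more than one cycle
\cite{erdos-renyi}, and then both properties hold. With $q^2n$ edges both fail
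w.h.p. Indeed, the expected number of $q$-colorings is at most
$q^n(1-1/q+o(1))^{q^2n}\to0$. Also, w.h.p.\ more than $(q-1)n$ of the edges
are distinct, and repeatedly deleting vertices of degree less than $q$ cannot
remove them all. Now apply Theorem~\ref{thm:main} and Lemma~\ref{lem:loose} as
before, with $\alpha=q^2+1$ and $\beta=1/(4\alpha)$.
\end{proof}

\section{Proofs of lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:balls}]
Write $W_b=\sum_{i\le b}(Y_i-\gamma)$, where $Y_i$ indicates that the $i$th
ball is green. Each term has mean $0$ and variance $\gamma(1-\gamma)$. By
symmetry and $W_m=0$, any two terms have covariance
$-\gamma(1-\gamma)/(m-1)$. Thus
\begin{equation}\label{eq:variance}
 \E W_b^2=\gamma(1-\gamma)\frac{b(m-b)}{m-1}\le\gamma(1-\gamma)\,b ,
\end{equation}
and the first claim follows from
$\E W_b^+=\frac12\E|W_b|\le\frac12(\E W_b^2)^{1/2}$.

For the limit we use H\'ajek's comparison with independent sampling
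\cite{hajek}. Let $t=b/m$, and let $K$ be $\operatorname{Binomial}(m,t)$,
independent of the order. Each ball is among the first $K$ independently with
probability $t$. So $W_K$ is a sum of independent terms bounded by $1$, and it
has mean $0$ and variance $m\gamma(1-\gamma)t(1-t)=\sigma_b^2$. By the central
limit theorem, $W_K/\sigma_b$ tends in law to a standard normal $Z$ as
$\sigma_b\to\infty$. Its second moment is $1$, so
$\E W_K^+/\sigma_b\to\E Z^+=1/\sqrt{2\pi}$. Given $K$, the difference
$|W_K-W_b|$ is distributed as $|W_{|K-b|}|$, so by \eqref{eq:variance},
\[
 \E(W_K-W_b)^2\le\gamma(1-\gamma)\E|K-b|
 \le\gamma(1-\gamma)\sqrt{mt(1-t)}\le\sigma_b .
\]
Hence $|\E W_K^+-\E W_b^+|\le\sqrt{\sigma_b}=o(\sigma_b)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:loose}]
We may sample with replacement. W.h.p.\ the first two items share no variable
or vertex; condition on any two such items. Their looseness is decided by
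which of $2k$ symbols are absent from the other $m-2$ items. These symbols are
the negations of their literals, or their vertices. A random item contains a
given symbol with probability $k/(rn)$, and two given symbols with probability
$O(n^{-2})$. So any $d$ of the symbols are all absent with probability
\[
 \Bigl(1-\frac{dk}{rn}+O(n^{-2})\Bigr)^{m-2}\longrightarrow
 \bigl(e^{-k\alpha/r}\bigr)^d .
\]
By inclusion--exclusion these probabilities determine the joint law of the
$2k$ absences. In the limit the absences are therefore independent, each with
probability $e^{-k\alpha/r}$. So the first item is loose with probability
tending to $\gamma_0$, and both are loose with probability tending to
$\gamma_0^2$. By symmetry, the fraction of loose items has mean
$\gamma_0+o(1)$ and second moment $\gamma_0^2+o(1)$. Chebyshev's inequality
finishes the proof.
\end{proof}

\begin{thebibliography}{99}

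\bibitem{bbckw}
B.~Bollob\'as, C.~Borgs, J.~T. Chayes, J.~H. Kim, and D.~B. Wilson.
The scaling window of the 2-SAT transition.
\emph{Random Structures \& Algorithms}, 18(3):201--256, 2001.

\bibitem{carenini}
G.~Carenini.
Report TR26-229, \emph{Electronic Colloquium on Computational Complexity},
October 2026.

\bibitem{ccfs}
J.~T. Chayes, L.~Chayes, D.~S. Fisher, and T.~Spencer.
Finite-size scaling and correlation lengths for disordered systems.
\emph{Physical Review Letters}, 57(24):2999--3002, 1986.

\bibitem{chvatal-reed}
V.~Chv\'atal and B.~Reed.
Mick gets some (the odds are on his side).
In \emph{Proc.\ 33rd Symposium on Foundations of Computer Science},
pages 620--627, 1992.

\bibitem{ding-sly-sun}
J.~Ding, A.~Sly, and N.~Sun.
Proof of the satisfiability conjecture for large $k$.
\emph{Annals of Mathematics}, 196(1):1--388, 2022.

\bibitem{erdos-renyi}
P.~Erd\H{o}s and A.~R\'enyi.
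On the evolution of random graphs.
\emph{Publ.\ Math.\ Inst.\ Hungar.\ Acad.\ Sci.}, 5:17--61, 1960.

\bibitem{friedgut}
E.~Friedgut.
Sharp thresholds of graph properties, and the $k$-SAT problem.
\emph{Journal of the American Mathematical Society}, 12(4):1017--1054, 1999.
With an appendix by J.~Bourgain.

\bibitem{goerdt}
A.~Goerdt.
A threshold for unsatisfiability.
\emph{Journal of Computer and System Sciences}, 53(3):469--486, 1996.

\bibitem{hajek}
J.~H\'ajek.
Limiting distributions in simple random sampling from a finite population.
\emph{Publ.\ Math.\ Inst.\ Hungar.\ Acad.\ Sci.}, 5:361--374, 1960.

\bibitem{kirkpatrick-selman}
S.~Kirkpatrick and B.~Selman.
Critical behavior in the satisfiability of random Boolean expressions.
\emph{Science}, 264:1297--1301, 1994.

\bibitem{openai-threshold}
OpenAI.
A limiting satisfiability threshold for every fixed clause size.
Preprint, \texttt{github.com/openai/math}, 2026.

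\bibitem{openai-variance}
OpenAI.
Variance of the random $k$-SAT hitting time.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{openai-three}
OpenAI.
Linear variance of the random 3-SAT hitting time.
Preprint, \texttt{github.com/openai/math}, 2026.

\bibitem{stein}
C.~Stein.
\emph{Approximate Computation of Expectations}.
Institute of Mathematical Statistics, 1986.

\bibitem{wilson}
D.~B. Wilson.
On the critical exponents of random $k$-SAT.
\emph{Random Structures \& Algorithms}, 21(2):182--195, 2002.
arXiv:math/0005136.

\end{thebibliography}
\end{document}
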